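\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Explicit integer MDS matrices with a constant alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k\times n$ matrix is MDS if none of its $k\times k$ minors vanishes. Karingula and Lovett proved that random integer matrices give MDS codes of constant rate over an alphabet of constant size, and asked for explicit constructions and efficient decoding. We provide both. For all $n\ge k$ we construct, in deterministic polynomial time, an integer MDS matrix with $(2n/k)^{O(1)}$ distinct entries. Whenever $2k-1$ is prime we obtain a $k\times 2k$ MDS matrix with entries in $\{-1,0,1\}$, and for every large $k$ we obtain rate $35/36$ with entries in $\{-18,\ldots,18\}$. All these codes can be decoded up to half their distance in polynomial time, and the ternary ones in near-linear time.
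\end{abstract}

\section{Introduction}

A $k\times n$ matrix, where $n\ge k$, is \emph{Maximum Distance Separable (MDS)} if all of its $k\times k$ minors are nonzero. This paper is about constructing such matrices over the integers deterministically, with a small alphabet (set of entries). Reducing a Vandermonde matrix modulo a prime gives an alphabet of size about $n$. Karingula and Lovett \cite{KL} bounded the singularity probability of random integer matrices, and deduced that a random matrix with entries of size $(cn/k)^c$ is likely to be MDS. They posed two problems about the resulting codes: to find an explicit construction with constant rate $k/n$ and constant alphabet size, and to decode it efficiently.

Our first theorem matches their bound on the alphabet size, up to the value of $c$, for all $n$ and $k$.

\begin{theorem}[Explicit MDS matrices]
\label{main}
There is a deterministic algorithm which, given $n\ge k\ge1$, runs in time $\mathrm{poly}(n)$ and outputs a $k\times n$ integer MDS matrix with at most $(2n/k)^c$ distinct entries, each of absolute value $O(n)$. Here $c$ is an absolute constant.

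Moreover, for every integer $L\ge2$ there is a fixed set $\Sigma_L$ of at most $L^c$ cyclotomic integers such that, whenever $k\le n\le Lk$, a $k\times n$ MDS matrix with entries in $\Sigma_L$ can be constructed in time $\mathrm{poly}(n,L)$.
\end{theorem}

For special values of $k$ there is a closed formula with much better parameters.

\begin{theorem}[Power residue matrices]
\label{residue}
Let $d\ge2$, let $p\equiv1\pmod d$ be a prime, and set $k=\frac{p-1}{d}+1$ and $n=p+1$. Take the matrix
$$
\left[(x-b)^{k-1}\bmod p\right]_{0\le b<k,\ 0\le x<p},
$$
with residues chosen in $(-p/2,p/2)$, and append a column of ones. The result is a $k\times n$ integer MDS matrix with $d+1$ distinct entries. For $d=2$ it is a $k\times2k$ MDS matrix with entries in $\{-1,0,1\}$.
\end{theorem}

By deleting columns, we get ternary MDS matrices of any rate in $[1/2,1)$ whenever $2k-1$ is prime. At a higher constant rate, we can keep the entries bounded with no arithmetic condition on $k$.

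\begin{theorem}[Bounded entries in every dimension]
\label{bounded}
For every large enough $k$ and every $k\le n\le 36k/35$, a $k\times n$ MDS matrix with entries in $\{-18,\ldots,18\}$ can be constructed in deterministic time $\mathrm{poly}(n)$.
\end{theorem}

Note the difference between these statements. At rates below $1/2$ our integer matrices have a constant number of distinct entries, but the entries themselves grow with $n$. At those rates we obtain entries independent of $n$ only in a fixed ring of cyclotomic integers, and not in $\Z$.

\subsection{Consequences for coding theory - decoding and alphabet size}

An MDS matrix $M$ encodes a message $x\in\Z^k$ as $xM\in\Z^n$. The resulting code has distance $n-k+1$, so $\lfloor(n-k)/2\rfloor$ errors is the most that can be corrected. We reach this radius efficiently.

\begin{theorem}[Decoding]
\label{decoding}
Let $M$ be an integer matrix from Theorem~\ref{main}, \ref{residue} or \ref{bounded}. Let $x\in\Z^k$, and let $y\in\Z^n$ differ from $xM$ in at most $(n-k)/2$ coordinates. Assume that the entries of $x$ and $y$ are smaller than $2^\beta$ in absolute value. Then $x$ can be computed from $y$ and $\beta$ in deterministic time $\mathrm{poly}(n,\beta)$. For the matrices of Theorem~\ref{residue}, both encoding and decoding take $n\beta\cdot\mathrm{polylog}(n\beta)$ bit operations.
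\end{theorem}

The alphabet size is at least $\sqrt{n/k}$ when $k\ge2$ \cite{KL}, so a polynomial dependence on $n/k$ in Theorem~\ref{main} is unavoidable. At constant rate, Plotkin's classical counting argument gives more.

\begin{claim}
\label{plotkin}
If a $k\times n$ MDS matrix with $k\ge2$ has $q$ distinct entries, then $q\ge \frac{nk}{(k-1)^2+n}$.
\end{claim}

\begin{proof}
Two distinct rows agree in at most $k-1$ columns. By convexity, in each column at least $k^2/q-k$ ordered pairs of distinct rows agree. Hence $n(k^2/q-k)\le k(k-1)^2$, which rearranges to the claim.
\end{proof}

For $n=d(k-1)+2$ and $k\ge(d-1)^2$ this gives $q>d-1$. So in this range the alphabet in Theorem~\ref{residue} is within one letter of the smallest possible, explicit or not.

\subsection{Related works on integer MDS matrices}

Integer MDS matrices with bounded entries and constant rate were known to exist by probabilistic arguments. Besides \cite{KL}, this was shown by Fukshansky, Needell and Sudakov \cite{FNS}, who were motivated by sparse recovery and used the singularity bound of Bourgain, Vu and Wood \cite{BVW}.

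The best explicit construction that we know of is due to Konyagin and Sudakov \cite{KS}. They rescale the columns of a Vandermonde matrix modulo a prime, and obtain entries of size $O(n^{1-1/k})$. This bound is linear in $n$ at constant rate. Ryutin \cite{Ryutin} gave a $p$-adic sparse recovery algorithm for their matrices. We also certify the MDS property modulo a prime, and our decoder uses the same lifting idea, which goes back to Dixon \cite{Dixon}.

The proof of Theorem~\ref{residue} is short, and its ingredients are familiar in other contexts. The rank of the Legendre symbol matrix modulo $p$ is known from the theory of Paley graphs \cite{BvE}. Particular minors of this matrix were evaluated by Chapman \cite{Chapman} and Vsemirnov \cite{Vsemirnov}, and combining Euler's criterion with a Vandermonde factorization is a standard way to study such determinants \cite{Sun,Wu}. Chebotar\"ev's theorem on Fourier matrices gives complex MDS matrices \cite{ACM}. Among them is a close relative of our ternary matrix, with the Gauss sum $\sqrt{\pm p}$ in place of the zeros. We have not seen these facts applied to integer codes. Most of our work lies in Theorems~\ref{main} and \ref{bounded}, where $k$ is arbitrary.

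\subsection{Proof techniques}

We find Reed--Solomon codes over $\F_p$ that are spanned by codewords taking only a few values. If $e=(p-1)/d$, then the polynomials $(X-b)^e$ take $d+1$ values and span all polynomials of degree at most $e$. This ties the dimension to the prime. To reach an arbitrary dimension we shorten the code on a set $Y\subset\F_p$ of a prescribed size, roughly $p^{2/3}$.

The set $Y$ must be chosen so that the shortened code is still spanned by such codewords. We show that this holds if $Y$ is an intersection of simple sets defined by power residue conditions. The number of sets in the intersection does not affect the alphabet. We use this freedom to split $Y$ into $O(\log p)$ parts whose sizes are adjusted one after the other, until $|Y|$ is exactly right.

\subsection{Directions for further research}

\paragraph{Bounded integers at low rates.}
The main problem left open is to construct MDS matrices with bounded entries in $\Z$ at a constant rate below $1/2$. The next claim shows that for full-length Reed--Solomon codes, $1/2$ is the exact threshold. Its proof is the usual norm estimate for cyclotomic ideal lattices (see \cite[Chapter 8]{CS}).

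\begin{claim}
Let $2\le k\le p$. Suppose that the rows of a matrix with entries in $\{-m,\ldots,m\}$ span, modulo $p$, the evaluations on $\F_p$ of the polynomials of degree less than $k$. Then $m\ge 2^{-1/2}\,p^{\frac12-\frac{k-1}{p-1}}$.
\end{claim}

\begin{proof}
Let $f$ be a nonconstant row, let $\zeta=\exp(2\pi i/p)$, and set $\xi=\sum_{x=0}^{p-1}f(x)\zeta^x\ne0$. Polynomials of degree less than $p-1$ sum to zero over $\F_p$, so $\sum_xf(x)\binom xj\equiv0\pmod p$ for $j<p-k$. Hence $(1-\zeta)^{p-k}$ divides $\xi$, and the norm of $\xi$ is at least $p^{p-k}$ in absolute value. The AM--GM inequality and Parseval's identity give $p^{2(p-k)/(p-1)}\le p^2m^2/(p-1)\le2pm^2$.
\end{proof}

\paragraph{Sign matrices.}
Claim~\ref{plotkin} leaves room for MDS matrices with entries $\pm1$ at rate close to $1/2$. It would be interesting to remove the last letter from Theorem~\ref{residue}.

\paragraph{Paper outline.}
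Section~\ref{sec:approach} sets up the framework and proves Theorem~\ref{residue}. Section~\ref{sec:prelim} collects estimates on affine maps and primes. Section~\ref{sec:adjust} constructs sets of a prescribed size, and Section~\ref{sec:span} finds spanning sets for the shortened codes. The remaining theorems are deduced in Section~\ref{sec:complete}.

\section{General approach}
\label{sec:approach}

\paragraph{Notation.}
Throughout, $p$ is a prime and $\chi:\F_p\to\{-1,0,1\}$ is the Legendre symbol. For $d\mid p-1$ we write $\mu_d\subset\F_p$ for the group of $d$-th roots of unity. The degree of a function $\F_p\to\F_p$ is the degree of the unique polynomial of degree less than $p$ that represents it. An \emph{affine map} is a map $\pi(x)=ux+a$ on $\F_p$ with $u\ne0$, and an \emph{affine copy} of a set is its image under an affine map. A procedure is \emph{efficient} if it is deterministic and runs in time $\mathrm{poly}(p)$. In particular, we can efficiently try all affine maps. All $o(1)$ terms tend to zero as $p\to\infty$, uniformly in the other parameters.

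\paragraph{Lifting Reed--Solomon codes.}
Given $\Omega\subset\F_p$ with $|\Omega|\ge k$ and nonzero multipliers $v_x\in\F_p$, the \emph{generalized Reed--Solomon (GRS) code} of dimension $k$ is
$$
\{(v_xf(x))_{x\in\Omega}: f\in\F_p[X],\ \deg f<k\}.
$$
The \emph{extended} code has one more coordinate, which holds the coefficient of $X^{k-1}$ in $f$. In both cases a nonzero $f$ gives at most $k-1$ zero coordinates, so every generator matrix is MDS over $\F_p$. Recall also that the dual of a GRS code is a GRS code on the same set $\Omega$, with efficiently computable multipliers.

\begin{definition}[Lift]
A $k\times n$ integer matrix is a \emph{lift} if, modulo some prime $p$, its rows form a basis of a GRS code or of an extended GRS code.
\end{definition}

A lift is MDS, since its maximal minors are nonzero modulo $p$. It remains a lift if we delete columns, as long as $k$ columns remain. All of our constructions are lifts, and all rest on the following claim.

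\begin{claim}
\label{powers}
Let $0\le m<p$. The polynomials $(X-b)^m$, for $b=0,\ldots,m$, form a basis of the polynomials of degree at most $m$ over $\F_p$.
\end{claim}

\begin{proof}
The coefficient of $X^{m-j}$ in $(X-b)^m$ is $\binom mj(-b)^j$. So the matrix of coefficients is a nonsingular Vandermonde matrix with its columns scaled by the numbers $\binom mj$. These are nonzero since $m<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{residue}]
Modulo $p$, row $b$ lists the values of $(X-b)^{k-1}$ followed by its leading coefficient. By Claim~\ref{powers} the matrix is a lift of an extended code. As $k-1=(p-1)/d$, its entries are the representatives of $\{0\}\cup\mu_d$.
\end{proof}

\section{Preliminary estimates}
\label{sec:prelim}

\paragraph{Random affine copies.}
We need only second moments, which the affine group provides exactly.

\begin{claim}
\label{moments}
Let $A,E\subset\F_p$ with $|E|=\theta p$, and let $E'=\pi^{-1}(E)$ for a uniformly random affine map $\pi$. Any two distinct points both lie in $E'$ with probability at most $\theta^2$. The random variable $|A\cap E'|$ has mean $\theta|A|$ and variance at most $\theta|A|$.
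\end{claim}

\begin{proof}
For $x\ne y$, the pair $(\pi(x),\pi(y))$ is uniform among ordered pairs of distinct elements. So each point lies in $E'$ with probability $\theta$, and two points do with probability $\frac{|E|(|E|-1)}{p(p-1)}\le\theta^2$. In particular, the covariances are nonpositive.
\end{proof}

\begin{claim}
\label{copies}
Let $p$ be large, $\lambda\ge2$ and $\lambda^T\le p^{1/3}$. Given $E\subset\F_p$ of size $(p-1)/\lambda$, we can efficiently find affine copies $E_1,\ldots,E_T$ of $E$ such that for all $1\le j\le T$,
$$
\Big|\bigcap_{i\le j}E_i\Big|=(1+o(1))\frac{p}{\lambda^j},
\qquad
\Big|\bigcap_{i\ne j}E_i\Big|=(1+o(1))\frac{p}{\lambda^{T-1}}.
$$
\end{claim}

\begin{proof}
Let $\theta=|E|/p$ and note that $T\le\log_2p$. We choose the copies in order. At step $t$ consider $t$ sets: the intersection of $E_1,\ldots,E_{t-1}$, and the intersections that omit one of them. (The empty intersection is $\F_p$.) We choose $E_t$ so that each such set $A$ satisfies
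$$
\big||A\cap E_t|-\theta|A|\big|\le p^{-1/4}\theta|A|.
$$
By induction $\theta|A|\ge(1-p^{-1/4})^T\theta^Tp\ge p^{2/3}/2$. By Claim~\ref{moments} and Chebyshev's inequality, a random copy fails for some $A$ with probability at most $2Tp^{-1/6}<1$. So a suitable $E_t$ exists. The claim follows as $(1\pm p^{-1/4})^T$ and $(1-1/p)^T$ are $1+o(1)$.
\end{proof}

\paragraph{Primes in short intervals.}
We use the following consequence of Gallagher's prime number theorem for prime power moduli \cite{Gallagher}.

\begin{theorem}[Gallagher]
\label{gallagher}
Fix $\eps>0$ and let $x$ be large enough in terms of $\eps$. If $d$ is a power of $3$ and $dx^{3/5+\eps}\le h\le x$, then $(x,x+h]$ contains a prime $p\equiv1\pmod d$.
\end{theorem}

In both of our constructions, the number $g$ of coordinates to be shortened is nearly a linear function of $p$. The next claim places it in a convenient window.

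\begin{claim}
\label{prime}
Let $P$ be large, $2\le\lambda\le P^{1/200}$ and $1/\lambda\le\kappa\le1$. Let $d\le P^{1/20}$ be a power of $3$, and set $T=\lfloor\frac13\log_\lambda P\rfloor$. We can efficiently find a prime $p\equiv1\pmod d$ with $P+1\le p\le(1+o(1))P$, such that every $g$ with $|g-\kappa(p-P)|\le1$ satisfies
\begin{equation}
\label{window}
1.1\,\frac{p}{\lambda^T}\le g\le1.6\,\frac{p}{\lambda^T}
\end{equation}
and $g\le2\lambda^{2T+3}$.
\end{claim}

\begin{proof}
Let $z=P/\lambda^T$, so that $P^{2/3}\le z<\lambda P^{2/3}$ and $z<\lambda^{2T+3}$. The interval $(P+1.2z/\kappa,\ P+1.5z/\kappa]$ has length at least $0.3P^{2/3}$, and its endpoints are $(1+o(1))P$. As $\frac1{20}+\frac35+\frac1{100}<\frac23$, Theorem~\ref{gallagher} gives a prime $p\equiv1\pmod d$ in it, which we find by search. Then $1.2z-1\le g\le1.5z+1$ and $p/\lambda^T=(1+o(1))z$.
\end{proof}

\section{Adjustable families}
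\label{sec:adjust}

Here we cover all but exactly $g$ points of $\F_p$, using affine copies of sets from a given family. It is enough that the family can do this approximately.

\begin{definition}[Adjustable family]
Let $S\subset\F_p$, $K\ge1$ and $\eta\in(0,1)$. A family $\cR$ of subsets of $S$, with $S\in\cR$, is \emph{$(K,\eta)$-adjustable} if the following holds. Given $A\subset S$ and an integer $h\ge1$ with $|A|\ge Kh$, we can efficiently find members of $\cR$ that leave at least $(1-\eta)h$ and at most $h$ points of $A$ uncovered.
\end{definition}

\begin{lemma}
\label{exact}
Let $p$ be large, $\lambda\ge2$ and $\lambda^T\le p^{1/3}$. Let $S\subset\F_p$ have a complement of size $(p-1)/\lambda$, and let $\cR$ be a $(\lambda/2,\eta)$-adjustable family of subsets of $S$. Let $1\le s<T$, and let $g$ be an integer satisfying \eqref{window} and $\eta^{T-s}g<1$.

Then we can efficiently find a list of affine copies of members of $\cR$ whose union misses exactly $g$ points of $\F_p$. The list includes $s$ affine copies of $S$ which together miss at most $1.1p/\lambda^s$ points.
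\end{lemma}

\begin{proof}
Apply Claim~\ref{copies} to $E=\F_p\setminus S$. Write $E_j=\pi_j(E)$ and $S_j=\pi_j(S)$, and define
$$
Z_0=\F_p\setminus\bigcup_iS_i,\qquad Z_j=S_j\setminus\bigcup_{i\ne j}S_i=\Big(\bigcap_{i\ne j}E_i\Big)\setminus Z_0.
$$
With $y=p/\lambda^T$, we have $|Z_0|=(1+o(1))y$ and $|Z_j|=(1+o(1))(\lambda-1)y$. Set $h_s=g-|Z_0|$. By \eqref{window} we have $0\le h_s\le0.7y$. Since $\lambda-1\ge\lambda/2$, it follows that $|Z_j|\ge\lambda h_s/2$ for all $j\ge1$.

We start the list with $S_1,\ldots,S_s$, which miss at most $1.1p/\lambda^s$ points. We then perform stages $j=s+1,\ldots,T$. Stage $j$ adds only subsets of $S_j$, and defines an integer $0\le h_j\le\eta h_{j-1}$, as follows.

Let $A_j$ be the set of points of $S_j\setminus\bigcup_{i>j}S_i$ that are not yet covered. Then $Z_j\subset A_j$, and so $|A_j|\ge\lambda h_{j-1}/2$. If $h_{j-1}=0$, add $S_j$ to the list. Otherwise, apply adjustability to $\pi_j^{-1}(A_j)$ and $h_{j-1}$, and add the images under $\pi_j$ of the resulting sets. In either case, the number of points of $A_j$ that remain uncovered is $h_{j-1}-h_j$ for an integer $0\le h_j\le\eta h_{j-1}$.

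Now count the points that are uncovered at the end. They include all of $Z_0$. For any other point, let $j$ be the last index such that $S_j$ contains it. If $j\le s$ the point is covered. If $j>s$ then later stages do not affect it, so it is uncovered exactly when it lies in $A_j$ and survives stage $j$. The total is
$$
|Z_0|+\sum_{j=s+1}^T(h_{j-1}-h_j)=g-h_T.
$$
As $0\le h_T\le\eta^{T-s}g<1$, we have $h_T=0$.
\end{proof}

We will use two adjustable families.

\paragraph{Complements of blocks.}
Let $\lambda\ge80$ be an integer, $d=\lambda^{10}$, $p\equiv1\pmod d$ and $e=(p-1)/d$. Fix a generator $\omega$ of $\mu_d$. The cosets $H_j=\{x:x^e=\omega^j\}$, for $0\le j<d$, partition $\F_p\setminus\{0\}$ into sets of size $e$. Let $B_J=\bigcup_{j<J}H_j$. A \emph{block} is an affine copy of $B_J$ for some $0\le J\le J^*$, where $J^*=19d/\lambda$. Note that the empty set is a block.

\begin{claim}
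\label{blocks}
For any $S\subset\F_p$, the family $\{S\setminus B: B\text{ is a block}\}$ is $(\lambda/2,\lambda^{-3})$-adjustable.
\end{claim}

\begin{proof}
Given $A$ and $h$, we need to intersect $A$ with blocks so that its size lands in $[(1-\lambda^{-3})h,h]$. Let $\sigma=|B_{J^*}|/p$. Then $16/\lambda\le\sigma\le1/2$, and so $|A|\ge8h/\sigma$. For a random affine map $\pi$, let $W_J=|A\cap\pi^{-1}(B_J)|$ and $W=W_{J^*}$.

We first shrink $A$. Suppose that $|A|\ge16h/\sigma^2$. By Claim~\ref{moments}, $\Pr[W=|A|]\le\sigma^2$, and hence
$$
\E\left[W\cdot1_{W<|A|}\right]\ge(\sigma-\sigma^2)|A|\ge\sigma|A|/2\ge8h/\sigma.
$$
So some block $B$ has $8h/\sigma\le|A\cap B|<|A|$, and we replace $A$ by $A\cap B$. After at most $p$ such steps, $8h/\sigma\le|A|<16h/\sigma^2$.

Now $\E[W]\ge8h\ge8$, so Chebyshev's inequality gives $\Pr[W<h]\le\frac{64}{49\,\E[W]}<\frac12$. Two distinct points are mapped by $\pi$ into the same coset with probability $(e-1)/p<1/d$. By Markov's inequality, with probability at least $1/2$ there are at most $2|A|^2/d$ such ordered pairs in $A$. Fix a map $\pi$ for which this holds and also $W\ge h$. If $w$ is the largest number of points of $A$ mapped into one coset, then $w(w-1)\le2|A|^2/d$. Therefore
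$$
w-1\le\frac{\sqrt2\,|A|}{\lambda^5}\le\frac{16\sqrt2\,h}{\sigma^2\lambda^5}\le\lambda^{-3}h.
$$
Take the largest $J\le J^*$ with $W_J\le h$, which exists as $W_0=0$. If $J=J^*$ then $W_J=h$. Otherwise $W_J\ge W_{J+1}-w\ge h+1-w\ge(1-\lambda^{-3})h$. So intersecting with the block $\pi^{-1}(B_J)$ completes the proof.
\end{proof}

\paragraph{Images of polynomials.}
The second family consists of value sets of polynomials of bounded degree.

\begin{claim}
\label{images}
Let $p\equiv1\pmod9$ and $S=\{x^2:x\in\F_p\}$. The family consisting of $S$ and the images of the polynomials $(b+vX^9)^2$, for $b,v\in\F_p$ with $v\ne0$, is $(1,2/9)$-adjustable.
\end{claim}

\begin{proof}
Let $A\subset S$ be nonempty and choose $b$ with $b^2\in A$. The other points of $A$ have at most $2(|A|-1)$ square roots. Let $H$ be the group of nonzero ninth powers. The nine sets of the form $b+vH$ partition $\F_p\setminus\{b\}$, so one of them contains at most $\frac29(|A|-1)$ of these roots. For this $v$, the image of $(b+vX^9)^2$ covers $b^2$ and leaves at least $\frac79(|A|-1)$ points of $A$ uncovered.

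Repeat this step on the uncovered points for as long as there are more than $h$ of them. Each step covers a new point, and leaves at least $\frac79h$ points uncovered.
\end{proof}

\section{Spanning the shortened codes}
\label{sec:span}

Each of the two families comes with a way of spanning the shortened code. For blocks we use common divisors.

\begin{lemma}
\label{gcd}
Let $N<p$, and let $F_1,\ldots,F_t\in\F_p[X]$ be nonzero polynomials of degree at most $N/2$, with greatest common divisor $G$. Then the polynomials
$$
F_i(X)\,(X-b)^{N-\deg F_i},\qquad 1\le i\le t,\quad b\in\F_p,
$$
span the space of all multiples of $G$ of degree at most $N$.
\end{lemma}

\begin{proof}
For $\deg F\le N$, let $I(F)$ be the space of multiples of $F$ of degree at most $N$. It has dimension $N+1-\deg F$. By Claim~\ref{powers}, the given polynomials span $I(F_1)+\cdots+I(F_t)$. If $\deg F,\deg F'\le N/2$, then $\mathrm{lcm}(F,F')$ has degree at most $N$ and $I(F)\cap I(F')=I(\mathrm{lcm}(F,F'))$. Hence
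$$
\dim(I(F)+I(F'))=N+1-\deg F-\deg F'+\deg\mathrm{lcm}(F,F')=\dim I(\gcd(F,F')).
$$
So $I(F)+I(F')=I(\gcd(F,F'))$, and the lemma follows by induction on $t$.
\end{proof}

For images of polynomials we sum the Legendre symbol over fibers. Given a nonconstant $\varphi\in\F_p[X]$ and $b\in\F_p$, define the integer vector
$$
v_{\varphi,b}(y)=\sum_{x\in\F_p:\ \varphi(x)=y}\chi(x-b).
$$
It is supported on the image of $\varphi$, and its entries are at most $\deg\varphi$ in absolute value.

\begin{lemma}
\label{push}
Let $\Psi\subset\F_p[X]$ be a set of nonconstant polynomials of degree at most $18$, and let $\Omega$ be the union of their images. Assume that:
\begin{enumerate}
\item $\Psi$ contains quadratics $a_i+u_iX^2$, $1\le i\le s$, whose images $S_i$ together miss at least one and at most $p/36$ points of $\F_p$.
\item $\Psi$ contains $a_1+u_1X^D$ for $D=4,8,16,18$.
\end{enumerate}
Let $r=\lceil(p-1)/36\rceil$. Then modulo $p$, the vectors $v_{\varphi,b}$ for $\varphi\in\Psi$ and $b\in\F_p$ span the dual of the code $\{(f(y))_{y\in\Omega}:\deg f<r\}$.
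\end{lemma}

\begin{proof}
We determine the functions $f:\Omega\to\F_p$ that are orthogonal to all the vectors. By Euler's criterion, in $\F_p$ we have
$$
\sum_{y\in\Omega}f(y)v_{\varphi,b}(y)=\sum_{x\in\F_p}f(\varphi(x))(x-b)^{(p-1)/2}.
$$
A function on $\F_p$ is orthogonal to all polynomials of degree at most $m$ exactly when its degree is less than $p-1-m$. So by Claim~\ref{powers}, $f$ is orthogonal to all the vectors if and only if
\begin{equation}
\label{lowdeg}
\text{the function } f\circ\varphi \text{ has degree less than } (p-1)/2 \text{ for every }\varphi\in\Psi.
\end{equation}
Polynomials of degree less than $r$ satisfy \eqref{lowdeg}, since $18(r-1)<(p-1)/2$. It remains to show that every $f$ satisfying \eqref{lowdeg} agrees on $\Omega$ with such a polynomial. We do this in three steps.

First, we find one polynomial that agrees with $f$ on all the sets $S_i$. The function $f(a_i+u_ix^2)$ is even, so the polynomial representing it is a polynomial in $X^2$. Hence $f$ agrees on $S_i$ with a polynomial $F_i$ of degree less than $(p-1)/4$. The indicator function of $S_i$ is at least $\frac12(1+\chi(u_i(x-a_i)))\ge0$. When $a_i\ne a_j$, the identity $\sum_x\chi((x-a_i)(x-a_j))=-1$ gives
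$$
|S_i\cap S_j|\ge\frac14\sum_{x}\big(1+\chi(u_i(x-a_i))\big)\big(1+\chi(u_j(x-a_j))\big)\ge\frac{p-1}4.
$$
When $a_i=a_j$, either $S_i=S_j$ or $S_i\cup S_j=\F_p$, and assumption 1 excludes the latter. In all cases $|S_i\cap S_j|\ge(p-1)/4$, which forces $F_i=F_j$. Call this common polynomial $F$.

Second, we bound the degree of $F$. We know that $D\deg F<(p-1)/2$ for $D=2$. Suppose that this holds for a term $D$ of the sequence $2,4,8,16,18$, and let $D'\le2D$ be the next term. The image of $\varphi=a_1+u_1X^{D'}$ lies in $S_1$, so the polynomial $F\circ\varphi$ represents the function $f\circ\varphi$. Its degree $D'\deg F$ is less than $p-1$, so by \eqref{lowdeg} it is less than $(p-1)/2$. We conclude that $18\deg F<(p-1)/2$, and so $\deg F<r$.

Finally, let $\varphi\in\Psi$ be arbitrary. The function $f\circ\varphi-F\circ\varphi$ has degree less than $(p-1)/2$. It vanishes whenever $\varphi(x)\in\bigcup_iS_i$, which by assumption 1 holds for at least $p-18\cdot p/36=p/2$ values of $x$. So it is identically zero, and $f=F$ on the image of $\varphi$. Thus $f=F$ on $\Omega$.
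\end{proof}

\section{Completing the proofs}
\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L\ge2$ be an integer with $n\le Lk$. For the first part of the theorem we take $L=\max(2,\lceil n/k\rceil)\le2n/k$. Let $\lambda$ be the power of $3$ with $80L\le\lambda<240L$, and set $d=\lambda^{10}$.

Suppose first that $k<\max(k_0,\lambda^{200})$, where $k_0$ is a large absolute constant. Then $n\le L^{c_1}$ for an absolute constant $c_1$. We output a Vandermonde matrix reduced modulo a prime in $[n,2n]$. It is a lift with entries in $\{0,\ldots,2L^{c_1}\}$, and we include these integers in $\Sigma_L$.

Otherwise, apply Claim~\ref{prime} with $P=\lambda k/40\ge k$ and $\kappa=40/\lambda$. It gives a prime $p\equiv1\pmod d$ with $p=O(Lk)$, and $T\ge66$. Set
$$
e=\frac{p-1}{d},\qquad N=\frac{40(p-1)}{\lambda},\qquad g=N+1-k.
$$
Note that $N$ is a multiple of $e$. As $g-\kappa(p-P)=1-\kappa$, the integer $g$ satisfies \eqref{window} and $g\le2\lambda^{2T+3}$.

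Let $E=B_{d/\lambda}$, which is a block of size $(p-1)/\lambda$, and let $S=\F_p\setminus E$. We apply Lemma~\ref{exact} to the family of Claim~\ref{blocks}, with $s=1$ and $\eta=\lambda^{-3}$. This is allowed since $\eta^{T-1}g\le2\lambda^{6-T}<1$. Passing to complements, we obtain a set
$$
Y=\bigcup_{i=1}^t\big(\F_p\setminus(C_i\cup C_i')\big)\ \triangle\ \F_p=\bigcap_{i=1}^t(C_i\cup C_i')\qquad\text{with }|Y|=g.
$$
Here each $C_i$ is an affine copy of $E$, each $C_i'$ is a block, and $C_1'=\emptyset$.

Let $\Phi_J(Z)=\prod_{j<J}(Z-\omega^j)$. To a block $\pi^{-1}(B_J)$ we associate the polynomial $\Phi_J(\pi(X)^e)$. It has degree $Je$, so its roots are exactly the points of the block, and they are simple. Let $F_i$ be the product of the polynomials associated with $C_i$ and $C_i'$. Its degree is a multiple of $e$, and is at most $(1+19)(p-1)/\lambda=N/2$. The common roots of the $F_i$ form the set $Y$, and $F_1$ has simple roots. Hence their greatest common divisor is $G=\prod_{y\in Y}(X-y)$.

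By Lemma~\ref{gcd}, the polynomials $F_i(X)(X-b)^{N-\deg F_i}$ span the space $\{Gf:\deg f<k\}$. Use Gaussian elimination to select $k$ of them that form a basis. As $LN\le(p-1)/2$ and $L\le p/2$, we have
$$
p-g\ge L(N+1)-g\ge Lk\ge n.
$$
So we can evaluate the selected polynomials at $n$ points outside $Y$. The result is a generator matrix of a GRS code with multipliers $G(x)$. Since $e$ divides $N-\deg F_i$, each of its entries has the form
\begin{equation}
\label{entries}
\Phi_J(w)\,\Phi_{J'}(w')\,w'',\qquad 0\le J,J'\le d,\quad w,w',w''\in\{0\}\cup\mu_d.
\end{equation}
There are at most $(d+1)^5=L^{O(1)}$ such expressions. Taking representatives in $(-p/2,p/2)$ gives the required integer matrix, which is a lift.

For the second part, replace $\omega$ by $\zeta=\exp(2\pi i/d)$ throughout the expressions \eqref{entries}. Their values lie in a subset of $\Z[\zeta]$ of size at most $(d+1)^5$ that depends only on $L$, and we add it to $\Sigma_L$. The ring homomorphism $\Z[\zeta]\to\F_p$ with $\zeta\mapsto\omega$ sends the new matrix to the generator matrix above. So the new matrix is MDS as well.
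\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Apply Claim~\ref{prime} with $P=36k/35$, $\kappa=35/36$, $\lambda=2$ and $d=9$. Set $r=\lceil(p-1)/36\rceil$ and $g=p-r-k$. As $|g-\kappa(p-P)|=|p/36-r|\le1$, the integer $g$ satisfies \eqref{window} and $g\le16\cdot4^T$. In particular $g\ge1$, and $(2/9)^{T-6}g<1$ once $k$ is large.

Apply Lemma~\ref{exact} to the family of Claim~\ref{images}, with $s=6$. An affine copy of the image of a polynomial is the image of a polynomial of the same degree. So we obtain a set $\Psi$ of polynomials of degrees $2$ and $18$, and the union $\Omega$ of their images has size $p-g=k+r$. The set $\Psi$ contains six quadratics $a_i+u_iX^2$ whose images together miss at least $g\ge1$ and at most $1.1p/64<p/36$ points. Add to $\Psi$ the polynomials $a_1+u_1X^D$ for $D=4,8,16,18$. This does not change $\Omega$.

By Lemma~\ref{push}, the vectors $v_{\varphi,b}$, restricted to $\Omega$ and reduced modulo $p$, span a GRS code of dimension $|\Omega|-r=k$. Select $k$ of them that are independent modulo $p$. They form a $k\times(k+r)$ lift with entries in $\{-18,\ldots,18\}$. As $r\ge P/36=k/35$, we can delete columns until $n$ remain.
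\end{proof}

\begin{proof}[Proof of Theorem~\ref{decoding}]
In each construction $M$ is a lift of a known code over $\F_p$, with $p=O(n)$ and entries of size $O(n)$. GRS codes can be decoded up to half their distance with $n\cdot\mathrm{polylog}(n)$ field operations \cite{Gao}. For an extended code we try two cases and check the result. If the last coordinate is wrong, we delete it, which removes one error. If it is right, we subtract the known leading term and decode in dimension $k-1$.

We recover $x$ one base $p$ digit at a time. Write $y=xM+z$. With all operations taken coordinatewise, let $x_i=\lfloor x/p^i\rfloor\bmod p\in\{0,\ldots,p-1\}^k$ and
$$
y^{(i)}=\lfloor x/p^i\rfloor M+\lfloor z/p^i\rfloor.
$$
Then $y^{(0)}=y$. Modulo $p$, the word $y^{(i)}$ agrees with $x_iM$ outside the support of $z$. So given $y^{(i)}$, decoding over $\F_p$ and solving a linear system gives $x_i$. We can then compute
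$$
y^{(i+1)}=\left\lfloor\frac{y^{(i)}-x_iM}{p}\right\rfloor.
$$
After $\ell$ rounds we know $x$ modulo $p^\ell$, which determines $x$ once $p^\ell\ge2^{\beta+1}$. This takes $O(\beta)$ rounds, and polynomial time in total.

Now let $M$ be a matrix from Theorem~\ref{residue}. Apart from its last column it is a Toeplitz matrix, so multiplying by $M$ amounts to one convolution and one sum. Fast integer arithmetic \cite{GG} then gives the bound for encoding.

For decoding, compute the digits $y_i=\lfloor y/p^i\rfloor\bmod p$ once, by fast radix conversion. We have $y^{(i)}=\lfloor y/p^i\rfloor+c_i$, where
$$
c_0=0,\qquad c_{i+1}=\left\lfloor\frac{y_i+c_i-x_iM}{p}\right\rfloor.
$$
The entries of the carries $c_i$ are bounded by $\mathrm{poly}(n)$, and $y^{(i)}\equiv y_i+c_i\pmod p$. So each round handles only numbers with $O(\log n)$ bits. The decoder over $\F_p$ returns the polynomial $\sum_b(x_i)_b(X-b)^{k-1}$. As in Claim~\ref{powers}, its coefficients give the sums $\sum_b(x_i)_b(-b)^j$ for $0\le j<k$. This is a transposed Vandermonde system for $x_i$, which can be solved with $n\cdot\mathrm{polylog}(n)$ field operations \cite{KaLa}. Thus each round costs $n\cdot\mathrm{polylog}(n)$ bit operations, and a final radix conversion produces $x$.
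\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM}
B.~Alexeev, J.~Cahill, and D.~G. Mixon.
Full spark frames.
\emph{J. Fourier Anal. Appl.}, 18:1167--1194, 2012.

\bibitem{BVW}
J.~Bourgain, V.~H. Vu, and P.~M. Wood.
On the singularity probability of discrete random matrices.
\emph{J. Funct. Anal.}, 258:559--603, 2010.

\bibitem{BvE}
A.~E. Brouwer and C.~A. van Eijl.
On the $p$-rank of the adjacency matrices of strongly regular graphs.
\emph{J. Algebraic Combin.}, 1:329--346, 1992.

\bibitem{Chapman}
R.~Chapman.
Determinants of Legendre symbol matrices.
\emph{Acta Arith.}, 115:231--244, 2004.

\bibitem{CS}
J.~H. Conway and N.~J.~A. Sloane.
\emph{Sphere Packings, Lattices and Groups}.
Springer, third edition, 1999.

\bibitem{Dixon}
J.~D. Dixon.
Exact solution of linear equations using $p$-adic expansions.
\emph{Numer. Math.}, 40:137--141, 1982.

\bibitem{FNS}
L.~Fukshansky, D.~Needell, and B.~Sudakov.
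An algebraic perspective on integer sparse recovery.
\emph{Appl. Math. Comput.}, 340:31--42, 2019.

\bibitem{Gallagher}
P.~X. Gallagher.
Primes in progressions to prime-power modulus.
\emph{Invent. Math.}, 16:191--201, 1972.

\bibitem{Gao}
S.~Gao.
A new algorithm for decoding Reed--Solomon codes.
In \emph{Communications, Information and Network Security}, pages 55--68. Kluwer, 2003.

\bibitem{GG}
J.~von zur Gathen and J.~Gerhard.
\emph{Modern Computer Algebra}.
Cambridge University Press, third edition, 2013.

\bibitem{KaLa}
E.~Kaltofen and Y.~N. Lakshman.
Improved sparse multivariate polynomial interpolation algorithms.
In \emph{ISSAC 1988}, pages 467--474.

\bibitem{KL}
S.~R. Karingula and S.~Lovett.
Singularity of random integer matrices with large entries.
arXiv:2010.12081, 2020.

\bibitem{KS}
S.~Konyagin and B.~Sudakov.
An extremal problem for integer sparse recovery.
arXiv:1904.08661, 2019.

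\bibitem{Ryutin}
K.~S. Ryutin.
The algorithm for the recovery of integer vector via linear measurements.
arXiv:1905.02687, 2019.

\bibitem{Sun}
Z.-W. Sun.
On some determinants with Legendre symbol entries.
\emph{Finite Fields Appl.}, 56:285--307, 2019.

\bibitem{Vsemirnov}
M.~Vsemirnov.
On R.~Chapman's ``evil determinant'': case $p\equiv1\pmod4$.
arXiv:1108.4031, 2011.

\bibitem{Wu}
H.-L. Wu.
Elliptic curves over $\F_p$ and determinants of Legendre matrices.
arXiv:2012.05746, 2020.

\end{thebibliography}

\end{document}
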